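\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\title{On short tight cycles in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tight cycle $TC_\ell^k$ is the $k$-uniform hypergraph formed by the intervals of length $k$ in a cyclic ordering of $\ell$ points. For $\ell$ divisible by $k$, Verstra\"ete conjectured that its Tur\'an number is $O(n^{k-1+2(k-1)/\ell})$. We construct $TC_\ell^k$-free hypergraphs with $\Omega(n^{k-1+2(k-1)/(\ell+k-2)})$ edges for every $k\ge 3$ and each of $\ell=2k$, $k^2$ and $k(2k-1)$. This is more than can be obtained from graphs without even cycles, even assuming the girth conjecture. In particular, the lower bound for $TC_6^3$ rises from $n^{5/2}$ to $n^{18/7}$. We also give a construction for all $\ell\ge k^2$ divisible by $k$.
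\end{abstract}

\section{Introduction}

Bondy and Simonovits \cite{BS} proved that an $n$-vertex graph with no cycle of length $2s$ has $O(n^{1+1/s})$ edges. The exponent is known to be sharp for $s=2,3,5$, where it is attained by the incidence graphs of generalized polygons (see \cite{V}). Here we look for hypergraphs that play the same role for tight cycles.

For $\ell>k$, the \emph{tight cycle} $TC_\ell^k$ has distinct vertices $v_i$ and edges $\{v_i,\dots,v_{i+k-1}\}$, where $i\in\Z_\ell$. We write $ex(n,TC_\ell^k)$ for the largest number of edges in a $k$-uniform $n$-vertex hypergraph that does not contain it. When all lengths are forbidden, Huang and Ma \cite{HM} showed that the full star is not extremal, answering a question of S\'os and Verstra\"ete. Janzer \cite{J} then found examples with $\Omega(n^{k-1}\log n/\log\log n)$ edges. Sudakov and Tomon \cite{ST} proved the upper bound $n^{k-1+o(1)}$, which Letzter \cite{L} sharpened to $O(n^{k-1}\log^5 n)$.

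For a fixed length, the exponent itself is in question. If $k\nmid\ell$ then $ex(n,TC_\ell^k)=\Theta(n^k)$, so let $\ell=ks$. Conlon asked whether $ex(n,TC_\ell^k)=O(n^{k-1+c/\ell})$ for some $c=c(k)$ (see \cite{HM,J}). Verstra\"ete \cite{V} conjectured that one can take $c=2(k-1)$. For the smallest case $TC_6^3$ this predicts $O(n^{8/3})$, while a theorem of Erd\H os \cite{E} gives $O(n^{11/4})$.

The lower bounds in the literature have two sources. The first is to add $k-2$ complete parts to a bipartite graph, which gives (see \cite{HM,SV})
\begin{equation}\label{eq_graph}
ex(n,TC_{ks}^k)=\Omega\big(n^{k-2}\cdot ex(n,C_{2s})\big).
\end{equation}
One then inserts the generalized polygons, the graphs of Lazebnik, Ustimenko and Woldar \cite{LUW}, or for $s=7$ those of Terlep and Williford \cite{TW}. In particular $ex(n,TC_6^3)=\Omega(n^{5/2})$. By the Bondy--Simonovits theorem, this method can never exceed $n^{k-1+k/\ell}$. The second source is the deletion method, which gives
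\begin{equation}\label{eq_random}
ex(n,TC_\ell^k)=\Omega\big(n^{k-1+(k-1)/(\ell-1)}\big).
\end{equation}
Conlon, Lee and Sidorenko \cite{CLS} showed that the exponent in \eqref{eq_random} can be raised by some positive amount.

Our main theorem passes the barrier $n^{k-1+k/\ell}$ in every uniformity. Its exponent is that of Verstra\"ete's conjecture with $\ell$ replaced by $\ell+k-2$.

\begin{theorem}\label{thm_main}
Let $k\ge 3$. Suppose that $\ell=2k$, or that $\ell=k(h-1)$ where $h$ is the Coxeter number of an irreducible Weyl group of rank $k$. Then
$$ex(n,TC_\ell^k)=\Omega\Big(n^{\,k-1+\frac{2(k-1)}{\ell+k-2}}\Big).$$
This applies to $\ell=2k$, $k^2$ and $k(2k-1)$ for every $k\geq 3$. In particular,
$$ex(n,TC_6^3)=\Omega(n^{18/7}),\qquad ex(n,TC_9^3)=\Omega(n^{12/5}),\qquad ex(n,TC_{15}^3)=\Omega(n^{9/4}).$$
\end{theorem}

For $k=2$ the same formula gives the sharp exponents for $C_4$, $C_6$ and $C_{10}$. Our second theorem covers all long cycles, and for $k=2$ its formula is the bound of \cite{LUW}.

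\begin{theorem}\label{thm_all}
For all integers $s\ge k\ge 3$,
$$ex(n,TC_{ks}^k)=\Omega\Big(n^{\,k-1+\frac{k-1}{(k-1)(s-1)+\lfloor s/2\rfloor}}\Big).$$
\end{theorem}

In both theorems the hypergraphs contain no shorter tight cycle either. For $k=3$, the two theorems together improve on \eqref{eq_random}, and on \eqref{eq_graph} with the graphs above, for every $\ell$ divisible by $3$. The table lists the first exponents $\beta$ in $n^{2+\beta}$.
$$\begin{array}{l|cccccc}
\ell & 6&9&12&15&18&21\\ \hline
\text{from \eqref{eq_graph}} & 1/2&1/3&1/5&1/5&1/8&1/8\\
\text{this paper} & 4/7&2/5&1/4&1/4&2/13&2/15\\
\text{conjectured upper bound} & 2/3&4/9&1/3&4/15&2/9&4/21
\end{array}$$
We prove no upper bounds, and our results decide neither Conlon's question nor Verstra\"ete's conjecture.

Section \ref{section_warmup} describes a $TC_6^3$-free hypergraph with few edges but a very small shadow. In Section \ref{section_proof} we show that the vertex set of such a hypergraph can be compressed without creating tight cycles, and apply this to three constructions. Section \ref{section_remarks} contains some remarks and questions.

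We write $[k]=\{1,\dots,k\}$, and $q$ always denotes a prime. The \emph{shadow} $\partial F$ of a $k$-uniform hypergraph $F$ is the family of $(k-1)$-sets contained in an edge. We often use the following fact. In a tight cycle of a $k$-partite hypergraph, $v_i$ and $v_{i+k}$ lie in the same part, so the cycle visits the parts periodically in some order and its length is divisible by $k$.

\section{Warm-up}\label{section_warmup}

We begin with the hypergraph behind the exponent $18/7$.

\begin{proposition}\label{prop_warmup}
For every prime $q$ there is a $TC_6^3$-free $3$-partite $3$-uniform hypergraph $F$ with $3q^4$ vertices and $q^9$ edges, in which every vertex lies in $q^5$ edges and every pair in $\partial F$ lies in $q^2$ edges.
\end{proposition}

\begin{proof}
Let $\theta$ be a $2\times 2$ matrix over $\F_q$ with no eigenvalue in $\F_q$, such as the companion matrix of an irreducible quadratic. Define bilinear forms on $\F_q^2$ by
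$$B_1(u,v)=B_2(u,v)=\det(u,v),\qquad B_3(u,v)=\det(u,\theta v).$$
Let $V_1,V_2,V_3$ be disjoint copies of $\F_q^2\times\F_q\times\F_q$. Three vertices $(x_i,y_i,z_i)\in V_i$ form an edge of $F$ if, with indices modulo $3$,
\begin{equation}\label{eq_edge}
z_i+y_{i+1}=B_i(x_i,x_{i+1})\qquad\text{for all } i.
\end{equation}
The $x_i$ and $z_i$ can be chosen freely and determine the $y_i$, so there are $q^9$ edges. An edge through a given vertex of $V_1$ is specified by a free choice of $x_2,x_3,z_2$. An edge through a given pair of $\partial F$ in $V_1\cup V_2$ is specified by a free choice of $x_3$. The other parts behave in the same way.

Suppose $F$ contains $TC_6^3$. The cycle has two vertices $(x_i,y_i,z_i)$ and $(x_i',y_i',z_i')$ in each $V_i$, and any two of its vertices from different parts lie in a common edge. So \eqref{eq_edge} holds for all four pairs between $V_i$ and $V_{i+1}$. Put $a_i=x_i-x_i'$. The alternating sum of these four equations is
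$$B_i(a_i,a_{i+1})=0.$$
If $a_i=0$, then \eqref{eq_edge} gives $z_i=z_i'$ and $y_i=y_i'$, although the two vertices are distinct. Hence every $a_i$ is nonzero. Now $a_2$ is a multiple of $a_1$, $a_3$ is a multiple of $a_2$, and $\theta a_1$ is a multiple of $a_3$. Thus $a_1$ is an eigenvector of $\theta$, a contradiction.
\end{proof}

With $n=3q^4$, this hypergraph has only $\Theta(n^{9/4})$ edges. Packing copies with nearly disjoint shadows on the same vertex set, as in \cite{HM,J}, gives $\Theta(n^{5/2})$ edges, which is the old bound. However, $\partial F$ consists of only $3q^7$ pairs. There is room for them on $O(q^{7/2})$ vertices, and $q^9=(q^{7/2})^{18/7}$.

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_all}}\label{section_proof}

\subsection{The key lemma}

The packing lemma of Huang and Ma \cite{HM} rests on the fact that a tight cycle cannot pass between hypergraphs with disjoint shadows. Janzer \cite{J} used random packings to the same effect. We add the observation that the copies need not be embedded injectively. Vertices may be identified, as long as the members of the shadow remain distinct.

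\begin{lemma}\label{lemma_key}
Let $F$ be a $k$-partite $k$-uniform hypergraph with at least one edge, where $k\ge 2$. Suppose that $d,D\ge 1$ satisfy the following conditions:
\begin{itemize}
\item[(i)] every member of $\partial F$ lies in exactly $d$ edges, and
\item[(ii)] for each $j\in[k]$, every set of $k-j$ vertices lies in at most $dD^{j-1}$ edges.
\end{itemize}
Then there is a $k$-partite $k$-uniform hypergraph $H$ with $k\lceil k2^kD\rceil$ vertices and at least $dD^{k-1}/4$ edges, which is $TC_\ell^k$-free for every $\ell$ such that $F$ is $TC_\ell^k$-free.
\end{lemma}

\begin{proof}
Condition (ii) with $j=k$ says that $e(F)\le dD^{k-1}$. Replace $F$ by $\lfloor dD^{k-1}/e(F)\rfloor$ vertex-disjoint copies of itself. This preserves (i) and (ii) and creates no new cycle lengths, so we may assume $e(F)\ge dD^{k-1}/2$.

Let $M=\lceil k2^kD\rceil$, and let $W_1,\dots,W_k$ be disjoint sets of size $M$. Send each vertex $v$ in the $i$th part of $F$ to a uniformly random $\phi(v)\in W_i$, independently of the others. Call $S\in\partial F$ \emph{bad} if $\phi(S')=\phi(S)$ for some other $S'\in\partial F$. Such an $S'$ meets the same $k-1$ parts as $S$.

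Fix $S$ and a proper subset $T\subset S$, and consider the sets $S'\in\partial F$ that meet the same parts as $S$ and satisfy $S'\cap S=T$. Each lies in $d$ edges containing $T$, and no edge contains two of them. By (ii), there are at most $D^{k-1-|T|}$ such sets. Each has the same image as $S$ with probability $M^{-(k-1-|T|)}$. Therefore
$$\Pr(S\text{ is bad})\le\sum_{T\subsetneq S}\Big(\frac DM\Big)^{k-1-|T|}\le \frac{2^{k-1}D}{M}\le\frac1{2k}.$$
Call an edge \emph{good} if none of its $(k-1)$-subsets is bad. Each edge is good with probability at least $1/2$, so we can fix $\phi$ for which at least half of the edges are good.

Let $H$ consist of the images of the good edges. Two distinct edges with the same image contain distinct $(k-1)$-sets with the same image, so neither is good. Hence each edge of $H$ has a unique good preimage, and $e(H)\ge dD^{k-1}/4$.

Suppose that $w_0,\dots,w_{\ell-1}$ is a tight cycle in $H$, and let $e_i$ be the good preimage of $\{w_i,\dots,w_{i+k-1}\}$. Both $e_i$ and $e_{i+1}$ have a $(k-1)$-subset with image $\{w_{i+1},\dots,w_{i+k-1}\}$. These subsets are not bad, so they coincide. It follows that $w_i$ has the same preimage $v_i$ in each of $e_{i-k+1},\dots,e_i$, and so $e_i=\{v_i,\dots,v_{i+k-1}\}$. The $v_i$ are distinct because their images are. Thus $F$ contains $TC_\ell^k$.
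\end{proof}

We use the lemma in the following way. Let $a,b>0$ and $C\ge1$ be constants. Suppose that for every prime $q$ there is a $TC_\ell^k$-free hypergraph satisfying (i) and (ii) with $d\ge q^b$ and $D=Cq^a$. Choosing $q$ of order $n^{1/a}$ by Bertrand's postulate, we obtain
\begin{equation}\label{eq_use}
ex(n,TC_\ell^k)=\Omega\big(n^{k-1+b/a}\big).
\end{equation}
For example, Proposition \ref{prop_warmup} allows $d=q^2$ and $D=q^{7/2}$, which proves $ex(n,TC_6^3)=\Omega(n^{18/7})$.

\subsection{Cycles of length $2k$}

\begin{proof}[Proof of Theorem \ref{thm_main} for $\ell=2k$]
Take $k$ disjoint copies $V_1,\dots,V_k$ of $\F_q^2\times\F_q\times\F_q$. Put $B_i(u,v)=\det(u,v)$ for $i<k$ and $B_k(u,v)=\det(u,\theta v)$, with $\theta$ as in Section \ref{section_warmup}. Define the edges of $F$ by \eqref{eq_edge}, now with indices modulo $k$.

A copy of $TC_{2k}^k$ has two vertices in each part, and any two of its vertices from different parts lie in a common edge. As in Proposition \ref{prop_warmup}, it yields nonzero vectors $a_1,\dots,a_k$ with $B_i(a_i,a_{i+1})=0$ for all $i$. These vectors are all parallel and $\theta a_1$ is a multiple of them, which is impossible. So $F$ is $TC_{2k}^k$-free.

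Let $d=q^2$ and $D=q^a$, where $a=(3k-2)/(k-1)\ge 3$. A member of $\partial F$ that misses $V_i$ extends to exactly one edge for each $x_i\in\F_q^2$, so (i) holds. There are $q^{3k}=dD^{k-1}$ edges, which is (ii) for $j=k$.

Now let $J\subset[k]$ have size $1\le j<k$, and fix one vertex in each $V_i$ with $i\notin J$. By \eqref{eq_edge}, an edge through these vertices is determined by the $x_i$ with $i\in J$ and the $z_i$ with $i,i+1\in J$. There are at most $j-1$ indices of the second kind. So the number of such edges is at most $q^{3j-1}\le dD^{j-1}$, and (ii) holds. By \eqref{eq_use} we obtain the exponent $k-1+\frac{2(k-1)}{3k-2}$.
\end{proof}

\subsection{Cycles of length $k(h-1)$}

Generalized polygons are the spherical buildings of rank $2$, and we now use those of rank $k$. The two main examples are the complete flags of subspaces of $\F_q^{k+1}$ (type $A_k$, with $h=k+1$) and the complete flags of totally isotropic subspaces of a symplectic space $\F_q^{2k}$ (type $C_k$, with $h=2k$).

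Let $W$ be an irreducible Weyl group with simple reflections $\sigma_1,\dots,\sigma_k$ and Coxeter number $h$, and let $|w|$ denote the length of $w\in W$. For $J\subseteq[k]$, let $W_J=\langle\sigma_i:i\in J\rangle$ and $N_J=\max_{w\in W_J}|w|$. The Dynkin diagram is a tree, so its nodes split into two independent sets. Let $c_+$ and $c_-$ be words listing the reflections in these two sets. We need two standard facts.
\begin{itemize}
\item[(W1)] Any ordering of $\sigma_1,\dots,\sigma_k$ can be turned into any other by cyclic shifts and swaps of adjacent commuting reflections \cite[proof of Proposition 3.16]{Hu}.
\item[(W2)] The element $c_+c_-$ has order $h$, and $N_{[k]}=kh/2$. A word made of at most $h$ alternating blocks $c_+$ and $c_-$ is reduced \cite[Chapter V, \S6 and its Exercise 2]{Bo}.
\end{itemize}

The building of a Chevalley group over $\F_q$ with Weyl group $W$ is a $k$-partite $k$-uniform hypergraph $F$, whose edges are the chambers. A \emph{gallery of type $\sigma_{i_1}\cdots\sigma_{i_t}$} is a sequence of edges $e_0,\dots,e_t$ in which $e_{j-1}$ and $e_j$ differ exactly in part $i_j$. The building has the following properties (see \cite{AB}).
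\begin{itemize}
\item[(B1)] For each edge $e$ and each $J\subseteq[k]$, exactly $\sum_{w\in W_J}q^{|w|}$ edges agree with $e$ in all parts outside $J$.
\item[(B2)] There is a map $\delta:E(F)\times E(F)\to W$ such that, for every reduced word representing an element $w$, there is a gallery of that type from $e$ to $f$ if and only if $\delta(e,f)=w$.
\end{itemize}

\begin{lemma}\label{lemma_building}
The hypergraph $F$ contains no tight cycle of length less than $kh$.
\end{lemma}

\begin{proof}
The edges of a tight cycle of length $ks$ form a closed gallery whose type is $s$ repetitions of some ordering of the simple reflections. A cyclic shift of this ordering only changes the starting point of the gallery. If $\sigma_i$ and $\sigma_j$ are distinct and commute, then by (B2) a gallery of type $\sigma_i\sigma_j$ can be replaced by one of type $\sigma_j\sigma_i$ with the same ends. We can do this in each of the $s$ repetitions. By (W1), there is therefore a closed gallery of type $(c_+c_-)^s$.

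Suppose $s<h$. Cut this gallery after $s$ of its $2s$ blocks, obtaining a gallery from $e$ to $f$ and a gallery from $f$ to $e$. By (W2), their types are reduced words, representing $u$ and $v$ say. Apply (B2) to the first gallery and to the reverse of the second. This gives $u=\delta(e,f)=v^{-1}$. Hence $(c_+c_-)^s=uv=1$, although $c_+c_-$ has order $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $\ell=k(h-1)$]
Put $a=(kh/2-1)/(k-1)$. We claim that every nonempty $J\subseteq[k]$ satisfies
\begin{equation}\label{eq_links}
N_J-1\le a(|J|-1).
\end{equation}
This is clear if $|J|=1$. If $J$ is a connected subdiagram with at least two nodes, then $N_J$ is its number of positive roots, and we have the following values.
$$\begin{array}{c|ccccccc}
J&A_j&B_j,\,C_j&D_j&E_6&E_7&E_8&F_4\\ \hline
\frac{N_J-1}{|J|-1}&\frac{j+2}2&j+1&j-\frac1{j-1}&7&\frac{31}3&17&\frac{23}3
\end{array}$$
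These values increase under inclusion of connected diagrams, and the value for $[k]$ is $a$. So \eqref{eq_links} holds for connected $J$. If $J$ has $t$ components, then adding their inequalities gives $N_J-1\le t-1+a(|J|-t)\le a(|J|-1)$, since $a\ge1$.

Take $d=q+1$ and $D=|W|q^a$. By (B1), condition (i) of Lemma \ref{lemma_key} holds, and so does (ii) for $j=1$. For $|J|=j\ge2$, the number of edges in (B1) is at most $|W|q^{N_J}\le dD^{j-1}$, by \eqref{eq_links}. Lemma \ref{lemma_building} and \eqref{eq_use} now give the exponent $k-1+1/a$, and
$$\frac1a=\frac{2(k-1)}{kh-2}=\frac{2(k-1)}{\ell+k-2}.\qedhere$$
\end{proof}

\subsection{The general case: arbitrary length}

For Theorem \ref{thm_all} we use the cosets in a group of symplectic type. The construction is a higher-rank relative of the graphs in \cite{LUW}, and coset hypergraphs of a similar kind appear in the work of Kaufman and Oppenheim \cite{KO} on high-dimensional expanders. As in the girth estimate of Lubotzky, Phillips and Sarnak \cite{LPS}, we rule out short cycles by finding a nonzero quantity that is too small to be divisible by a high power of the modulus.

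Put $m=k-1\ge2$. All matrices below have rows and columns indexed by $\Z_{2m}$, and $E_{i,j}$ denotes a matrix unit.

\begin{lemma}\label{lemma_det}
Let $j_1,\dots,j_N$ consist of $r\ge1$ repetitions of an ordering of $\Z_{2m}$, and let
$$\gamma=\prod_{u=1}^N(I+y_uE_{j_u,j_u+1}).$$
Then $\det(\gamma-I)$ has degree at most $1$ in each variable $y_u$, and its coefficient of $y_1\cdots y_N$ is $\pm1$.
\end{lemma}

\begin{proof}
Write $\gamma[X,Y]$ for the minor with row set $X$ and column set $Y$. Then $\det(\gamma-I)=\sum_X\pm\gamma[X,X]$. By the Cauchy--Binet formula, $\gamma[X,X]$ is a sum over sequences $X=X_0,X_1,\dots,X_N=X$. The term of such a sequence is the product, over $u$, of the $[X_{u-1},X_u]$ minor of the $u$th factor.

This minor is $1$ if $X_u=X_{u-1}$. It is $\pm y_u$ if $X_u$ is obtained from $X_{u-1}$ by moving a token from site $j_u$ to an empty site $j_u+1$. In all other cases it is $0$. This proves the degree bound. It also shows that the coefficient of $y_1\cdots y_N$ is a signed count of the sequences in which every step is a move.

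In such a sequence, site $j$ is filled when $j_u=j-1$, is emptied when $j_u=j$, and is otherwise unchanged. These two kinds of steps alternate. So $j$ must belong to $X_0$ precisely when $j$ precedes $j-1$ in the ordering. Conversely, for this choice of $X_0$ all moves are legal and $X_N=X_0$. Hence exactly one sequence contributes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
Consider the directed cycle on $\Z_{2m}$ in which \emph{arc $j$} goes from $j$ to $j+1$. For $0\le j\le m$, say that arcs $j$ and $-j$ have \emph{type $j$}. Thus there are $k$ types, and consecutive arcs have types differing by exactly $1$. Let $t$ be an indeterminate. For $i\in\Z_{2m}$ and $e\ge0$, let
$$P_{i,e}=t^eE_{i,i+e}.$$
We regard $P_{i,e}$ as the path of length $e$ that starts at $i$ and follows the cycle, possibly more than once around. Paths multiply by concatenation, so they span an $\F_q$-algebra $\mathcal P$ of matrices over $\F_q[t]$. The linear map
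$$P_{i,e}^*=(-1)^eP_{1-i-e,\,e}$$
is an involution of $\mathcal P$ that reverses products. It exchanges arcs $j$ and $-j$, and so preserves the set of types used by a path.

Let $\mathcal I$ be the span of all paths of length at least $s$ other than $P_{0,s}$ and $P_{1-s,s}$. This is an ideal stable under $*$, and the remaining paths form a basis of $\mathcal P/\mathcal I$. For $J\subseteq\{0,\dots,m\}$, let $\mathcal B_J$ be the set of basis paths of positive length that use only types in $J$, and define
$$G_J=\{g\in I+\operatorname{span}\mathcal B_J:\ gg^*=I\}\subseteq\mathcal P/\mathcal I.$$
The span of $\mathcal B_J$ is a nilpotent subalgebra stable under $*$, so $G_J$ is a group. Clearly $G_J\cap G_{J'}=G_{J\cap J'}$ and $G_\emptyset=\{I\}$. Since no two consecutive arcs have the same type, $G_{\{j\}}$ consists of the $q$ elements $x_j(\lambda)$, $\lambda\in\F_q$, where
$$x_j(\lambda)=\begin{cases}I+\lambda P_{j,1}&\text{if }j\in\{0,m\},\\ (I+\lambda P_{j,1})(I+\lambda P_{-j,1})&\text{if }0<j<m.\end{cases}$$

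Let $G=G_{\{0,\dots,m\}}$, and let $G^j=G_{\{0,\dots,m\}\setminus\{j\}}$. Part $j$ of our hypergraph $F$ consists of the left cosets of $G^j$ in $G$, and the edges are
$$e_g=\{gG^0,\dots,gG^m\},\qquad g\in G.$$
The edges that agree with $e_g$ in all parts outside $J$ are the $e_{g'}$ with $g'\in gG_J$. In particular, distinct group elements give distinct edges, and condition (i) of Lemma \ref{lemma_key} holds with $d=q$.

We next verify (ii) with $D=q^a$, where $a=s-1+\lfloor s/2\rfloor/m$. Write $g\in G_J$ as $I+X_1+X_2+\cdots$, where $X_e$ is a combination of paths of length $e$. The equation $gg^*=I$ determines $X_e+X_e^*$ from $X_1,\dots,X_{e-1}$. It follows that $|G_J|\le q^{\nu(J)}$, where $\nu(J)$ is the number of orbits of $*$ on $\mathcal B_J$, ignoring signs. So it suffices to show that $\nu(J)\le1+a(|J|-1)$ for nonempty $J$.

First let $J=\{0,\dots,m\}$. The map $i\mapsto1-i-e$ on $\Z_{2m}$ has two fixed points if $e$ is odd and none if $e$ is even. So each length $1\le e<s$ contributes $m+1$ or $m$ orbits, respectively. Length $s$ contributes one orbit. Thus
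$$\nu(J)=m(s-1)+\lfloor s/2\rfloor+1=1+a(|J|-1).$$

Now let $J$ be a nonempty proper subset. As $s\ge m+1$, both basis paths of length $s$ use every type, so they are not in $\mathcal B_J$. Length $1$ contributes $|J|$ orbits. For the lengths $2\le e<s$, split $J$ into maximal intervals of integers, none of which contains both $0$ and $m$. An interval of size $u$ that contains neither $0$ nor $m$ gives two runs of $u$ consecutive arcs, which are exchanged by $*$. An interval of size $u$ that contains $0$ or $m$ gives one run of $2u-1$ arcs, which is reversed by $*$. In either case it carries at most $u-1$ orbits of paths of length $e$. Therefore
$$\nu(J)\le|J|+(s-2)(|J|-1)\le1+a(|J|-1),$$
and (ii) holds.

Finally, suppose $F$ contains a tight cycle of length $kr$ with $r\le s$. If two consecutive edges $e_g$ and $e_{g'}$ of the cycle differ in part $j$, then $g^{-1}g'=x_j(\lambda)$ for some $\lambda\ne0$. Going once around the cycle, we obtain a product of $kr$ such elements that equals $I$ in $\mathcal P/\mathcal I$. The types of the factors form $r$ repetitions of one ordering of $\{0,\dots,m\}$.

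Let $\gamma$ be the same product computed in $\mathcal P$. It has the form required in Lemma \ref{lemma_det}, with $N=2mr$ and each $y_u$ a nonzero multiple of $t$. Hence $\det(\gamma-I)$ is a nonzero polynomial in $t$ of degree $2mr\le2ms$. On the other hand, $\gamma-I\in\mathcal I$. So every row of $\gamma-I$ is divisible by $t^s$, and row $0$ is divisible by $t^{s+1}$. Thus $t^{2ms+1}$ divides $\det(\gamma-I)$, a contradiction.

By \eqref{eq_use} we obtain the exponent $k-1+1/a$, which is the one claimed.
\end{proof}

\section{Concluding remarks}\label{section_remarks}

We close with some comments on the gaps that remain.

\begin{itemize}
\item We now know that $\Omega(n^{18/7})\le ex(n,TC_6^3)\le O(n^{11/4})$. Changing the dimensions in Section \ref{section_warmup} does not help. Suppose the $B_i$ are bilinear maps $\F_q^b\times\F_q^b\to\F_q^c$. If $b>2c$, then nonzero vectors $a_1,a_2,a_3$ with $B_i(a_i,a_{i+1})=0$ can be chosen one at a time, and they yield a copy of $TC_6^3$. If $b\le2c$, then Lemma \ref{lemma_key} gives an exponent of at most $2+2b/(2b+3c)\le18/7$.

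\item The constructions for $TC_6^3$, $TC_9^3$ and $TC_{15}^3$ all lead to the same formula, although the first does not come from a building. This suggests testing Verstra\"ete's conjecture against the following question.

\begin{question}
Are there a length $\ell$ divisible by $3$ and an $\varepsilon>0$ for which $ex(n,TC_\ell^3)=\Omega\big(n^{2+4/(\ell+1)+\varepsilon}\big)$?
\end{question}

\item For long cycles, Theorem \ref{thm_all} shows that a constant $c$ answering Conlon's question for $k=3$ must be at least $12/5$. Erd\H os's girth conjecture together with \eqref{eq_graph} would give $c\ge3$, and the bound of Theorem \ref{thm_main}, if it held for infinitely many $\ell$, would give $c\ge4$. Since there are only finitely many Weyl groups of each rank, a different source of examples would be needed for that.
\end{itemize}

\end{document}
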